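\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,hyperref}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{recol}{Recollection}
\newtheorem*{conv}{Convention}

\DeclareMathOperator{\Q}{\mathsf{Qcoh}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
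\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}

\title[Tensorial base change]{Tensorial base change and\\fiber products of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A morphism $X \to S$ of algebraic stacks has tensorial base change if, for every algebraic stack $Y$ over $S$, the tensor category $\Q(X \times_S Y)$ is the bicategorical pushout of $\Q(X)$ and $\Q(Y)$ over $\Q(S)$. We determine exactly which morphisms of quasi-separated algebraic stacks have this property, both in the quasi-compact and in the locally noetherian setting, with no further assumption on diagonals or stabilizers. In either setting, all quasi-compact quasi-separated morphisms to $S$ have it if and only if $S$ has quasi-affine diagonal. We also show that the pushout property can fail when $X$, $Y$ and $X \times_S Y$ are all affine, and that it can fail for \'etale morphisms of finite presentation to a separated scheme.
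\end{abstract}
\maketitle

\section{Introduction}

The tensor category $\Q(X)$ of quasi-coherent modules remembers a great deal about a scheme or algebraic stack $X$, and one would like geometric constructions to become universal constructions with tensor categories. Consider morphisms $f : X \to S$ and $g : Y \to S$ of algebraic stacks over a commutative ring $\IK$. For their fiber product, the question is whether
\begin{equation}\label{square}\tag{$*$}
\begin{tikzcd}
\Q(S) \ar{d}[swap]{g^*} \ar{r}{f^*} & \Q(X) \ar{d}{p^*} \\ \Q(Y) \ar{r}[swap]{q^*} & \Q(X \times_S Y)
\end{tikzcd}
\end{equation}
is a bicategorical pushout of cocomplete $\IK$-linear tensor categories. Using a term from \cite[Section 5.11]{Bra14}, we say that $f$ has \emph{tensorial base change} if this holds for every $g$. Here we allow $Y$ to be an arbitrary algebraic stack.

Brandenburg proved that \eqref{square} is a pushout for quasi-compact quasi-separated schemes \cite[Theorem 6.4]{Bra20}, and conjectured the same for products of quasi-compact quasi-separated algebraic stacks over a ring \cite[Remark 6.11]{Bra20}. Sch\"appi had treated quasi-compact stacks with affine diagonal and the resolution property \cite[Theorem 4.2]{Sch18}, and the derived prototype is due to Ben-Zvi, Francis and Nadler \cite{BFN10}. More recently, Stefanich obtained the corresponding tensor product formula when the three stacks are quasi-compact, $X$ and $Y$ have quasi-affine diagonal, and $S$ has affine diagonal \cite[Theorem 1.0.6(3)]{Ste23}. His stacks only need an fpqc atlas, a generality which we do not pursue.

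All these conditions are sufficient. We give one which is necessary and sufficient, and we allow a base which is not quasi-compact. Call a quasi-separated algebraic stack \emph{exhaustible} if it has a well-ordered covering by quasi-compact open substacks $S_\alpha$ such that each $S_\alpha \cap \bigcup_{\beta<\alpha} S_\beta$ is quasi-compact. A quasi-separated stack is exhaustible if it is quasi-compact, or a countable union of quasi-compact open substacks, or locally noetherian. By a \emph{chart} of $S$ we mean a smooth morphism $U \to S$ from an affine scheme, not necessarily surjective. We write $A \boxtimes B \coloneqq p^*A \otimes q^*B$.

\begin{thmintro}\label{intro-A}
Let $f : X \to S$ be a morphism of quasi-separated algebraic stacks, where $S$ is exhaustible. Assume that $f$ is quasi-compact or that $X$ is locally noetherian. The following are equivalent.
\begin{enumerate}
\item The morphism $f$ has tensorial base change.
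\item For every scheme $Y$ smooth over $S$, the modules $A \boxtimes B$ generate $\Q(X \times_S Y)$.
\item The following two conditions hold.
\begin{enumerate}
\item[(C)] Every irreducible component of $X$ is quasi-compact over $S$.
\item[(G)] For every chart $U \to S$, every quasi-coherent module on $X \times_S U$ is a quotient of the pullback of a quasi-coherent module on $X$.
\end{enumerate}
\end{enumerate}
It suffices to check \textup{(G)} on one covering family of charts. If $X$ has quasi-affine diagonal, then \textup{(G)} holds if and only if the graph $X \to X \times S$ of $f$ is quasi-affine.
\end{thmintro}

When $f$ is quasi-compact, (C) is automatic, and (G) says that the modules of finite presentation on $X$ are universally $f$-generating in the sense of Gross \cite[Section 1]{Gro17}. In particular, we can say exactly over which bases the pushout formula holds.

\begin{thmintro}\label{intro-B}
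For an exhaustible algebraic stack $S$ the following are equivalent.
\begin{enumerate}
\item The diagonal of $S$ is quasi-affine.
\item The square \eqref{square} is a pushout for every quasi-compact quasi-separated morphism $X \to S$ and every morphism $Y \to S$ of algebraic stacks.
\item The square \eqref{square} is a pushout whenever $X$ and $Y$ are charts of $S$.
\end{enumerate}
\end{thmintro}

Quasi-separated schemes and algebraic spaces have quasi-affine diagonal. Thus Theorem~\ref{intro-B} contains Brandenburg's theorem, and its special case $S = \Spec(\IK)$ contains his conjecture.

Two stronger statements suggest themselves. One might hope that a single square \eqref{square} is a pushout as soon as the modules $A \boxtimes B$ generate, and one might hope that exhaustibility is superfluous, at least for schemes. Both statements are false.

\begin{thmintro}\label{intro-C}\leavevmode
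\begin{enumerate}
\item There are a smooth algebraic stack $S$ of finite presentation over $\IF_2$, with separated diagonal and affine stabilizers, and a morphism $X = Y = \IA^2_{\IF_2} \to S$ such that $X \times_S Y$ is an affine scheme, but \eqref{square} is not a pushout.
\item Over every field there are a separated scheme $S$ and an \'etale morphism of schemes $X = Y \to S$ of finite presentation such that \eqref{square} is not a pushout.
\end{enumerate}
\end{thmintro}

We do not obtain a complete criterion for morphisms which are not quasi-compact and whose source is not locally noetherian, although Theorem~\ref{general} applies to some of them.

Our proof does not pass through absolute products and the diagonal of $S$, as the proof in \cite{Sch18} and the first proof in \cite{Bra20} do. Instead, we show that the pushout is local on $Y$, and we compute it over a chart with the Gabriel--Popescu theorem. That theorem was applied to absolute tensor products of Grothendieck categories in \cite{LRS18}. The essential point in the relative situation is that an epimorphism which exists only over a chart can be refined by a morphism defined on all of $X$ (Lemma~\ref{refine}).

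Section~\ref{sec:pushout} describes the pushout as a category of functors, and Section~\ref{sec:fp} provides enough modules of finite presentation. Section~\ref{sec:local} reduces the problem to a chart, where it is solved in Section~\ref{sec:sheaf}. Theorems~\ref{intro-A} and~\ref{intro-B} are proved in Section~\ref{sec:fiber}, and Theorem~\ref{intro-C} in Section~\ref{sec:counter}.

\section{Pushouts and balanced functors}\label{sec:pushout}

\begin{conv}
Tensor categories are symmetric monoidal, and in a cocomplete one the tensor product is cocontinuous in each variable. Algebraic stacks are those of \cite{Stacks}; quasi-separated means that the diagonal is quasi-compact and quasi-separated. All modules on stacks are quasi-coherent. They form a Grothendieck category \cite[Tag 0781]{Stacks}, and $\HOM$ and $f_*$ denote the right adjoints within these categories. A class of modules \emph{generates} if every module is a quotient of a direct sum of its members. We write $X_Y \coloneqq X \times_S Y$, and $V \otimes A \coloneqq f^*V \otimes A$ for $V \in \Q(S)$ and $A \in \Q(X)$.
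\end{conv}

\begin{recol}
The bicategorical pushout of locally presentable tensor categories $\mathcal{B}_1 \leftarrow \mathcal{C} \to \mathcal{B}_2$ exists. Its underlying category is the relative tensor product, that is, the universal recipient of a $\mathcal{C}$-balanced functor on $\mathcal{B}_1 \times \mathcal{B}_2$ which is cocontinuous in each variable \cite[Proposition 3.2.4.7, Sections 4.4, 4.5 and 4.8.1]{Lur17}. These universal properties hold for all cocomplete targets, by the reduction in \cite[Lemma 7.5]{Bra20} with $\kappa$-small colimits in place of finite ones. A $\IK$-linear structure amounts to a cocontinuous tensor functor from $\Mod(\IK)$, so it does not affect pushouts, and we will ignore $\IK$.
\end{recol}

\begin{defi}\label{Pdef}
Let $\P(Y)$ be the category of pairs $(\Phi,\tau)$, where $\Phi : \Q(X)^{\mathrm{op}} \to \Q(Y)$ preserves limits and $\tau$ is a natural isomorphism
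\[\tau_{V,A} : \Phi(V \otimes A) \xrightarrow{\ \sim\ } \HOM(g^*V,\Phi(A)), \qquad V \in \Q(S),\ A \in \Q(X),\]
such that, under the canonical identifications, $\tau_{\O_S,A}$ is the identity and
\begin{equation}\label{assoc}
\tau_{V \otimes V',A} = \HOM(g^*V,\tau_{V',A}) \circ \tau_{V,V' \otimes A}.
\end{equation}
Morphisms are the natural transformations which commute with $\tau$. We define
\[\Theta : \Q(X_Y) \to \P(Y), \qquad \Theta(E)(A) \coloneqq q_* \HOM(p^*A,E),\]
where $\tau$ is induced by $p^*f^* \cong q^*g^*$.
\end{defi}

\begin{prop}\label{theta}
The square \eqref{square} is a pushout if and only if $\Theta$ is an equivalence. In this case the modules $A \boxtimes B$ generate $\Q(X_Y)$.
\end{prop}

\begin{proof}
An object of a locally presentable category is the same as a cocontinuous functor to $\mathsf{Set}^{\mathrm{op}}$. Hence an object of the pushout is a balanced functor $\Q(X)^{\mathrm{op}} \times \Q(Y)^{\mathrm{op}} \to \mathsf{Set}$ which preserves limits in each variable. Representing it in the second variable identifies the pushout with $\P(Y)$. The right adjoint of the comparison functor to $\Q(X_Y)$ sends $E$ to
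\[(A,B) \mapsto \Hom(A \boxtimes B,E) = \Hom(B,\Theta(E)(A)),\]
so it is $\Theta$. This proves the first claim. Let $E' \subseteq E$ be the sum of the images of all morphisms $A \boxtimes B \to E$. Then $\Theta$ sends $E \to E/E'$ to zero. If $\Theta$ is faithful, this forces $E' = E$.
\end{proof}

\section{Modules of finite presentation}\label{sec:fp}

From now on $X$ and $S$ are quasi-separated, so that $f$ is quasi-separated as well. Let $\Q_{\fp}(S)$ be the category of modules which are locally of finite presentation, and let
\[\A \coloneqq \{A \in \Q_{\fp}(X) : \text{the support of $A$ is quasi-compact over } S\}.\]
This category is essentially small. It is closed under finite colimits and under tensoring with objects of $\Q_{\fp}(S)$. The only finiteness condition which our main argument needs is:
\begin{enumerate}
\item[(F)] $\Q_{\fp}(S)$ generates $\Q(S)$, and $\A$ generates $\Q(X)$.
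\end{enumerate}

\begin{recol}
By a theorem of Rydh, every module on a quasi-compact quasi-separated algebraic stack is a directed colimit of modules of finite presentation \cite[Corollary B]{Ryd23}.
\end{recol}

\begin{lemma}\label{enough}
If $S$ is exhaustible, then $\Q_{\fp}(S)$ generates $\Q(S)$.
\end{lemma}

\begin{proof}
We start with the usual extension argument. Let $j : T' \to T$ be an open immersion of quasi-compact quasi-separated stacks, let $M \in \Q(T)$, and let $V' \to j^*M$ be a morphism with $V'$ of finite presentation. The module $N \coloneqq M \times_{j_*j^*M} j_*V'$ restricts to $V'$. By Rydh's theorem we can choose $V_0 \to N$ and then $V_1 \to \ker(V_0 \to N)$, both surjective on $T'$, with $V_0,V_1$ of finite presentation. Then $\coker(V_1 \to V_0) \to M$ extends $V' \to j^*M$.

Now let $M \in \Q(S)$ and let $S' \subseteq S$ be a quasi-compact open substack. By Rydh's theorem it suffices to extend a given morphism $V' \to M|_{S'}$ with finitely presented source to such a morphism on $S$. Placing $S'$ in front of the covering $(S_\alpha)$ preserves its defining property. We extend by transfinite induction, using the first paragraph with $T = S_\alpha$ and $T' = S_\alpha \cap \bigcup_{\beta<\alpha} S_\beta$, and gluing at limit stages.
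\end{proof}

\begin{lemma}\label{Fholds}
Assume that $S$ is exhaustible. Then \textup{(F)} holds if $f$ is quasi-compact. It also holds if $X$ is locally noetherian and satisfies \textup{(C)}.
\end{lemma}

\begin{proof}
In both cases $X$ is exhaustible; in the first one, pull back the covering of $S$. So $\Q_{\fp}(S)$ and $\Q_{\fp}(X)$ generate by Lemma~\ref{enough}. In the first case $\A = \Q_{\fp}(X)$.

In the second case, let $M$ be coherent and let $X' \subseteq X$ be a quasi-compact open substack. Its closure $Z$ lies in finitely many irreducible components, hence is quasi-compact over $S$. The submodule of sections of $M$ supported on $Z$ is coherent, belongs to $\A$, and agrees with $M$ on $X'$. Thus $M$ is a sum of submodules in $\A$.
\end{proof}

\begin{lemma}\label{dense}
Assume \textup{(F)}. Every $M \in \Q(X)$ is the colimit of the filtered diagram of all $A \to M$ with $A \in \A$. The same holds for $\Q_{\fp}(S) \subseteq \Q(S)$.
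\end{lemma}

\begin{proof}
The colimit $M'$ surjects onto $M$. Since filtered colimits are exact, the kernel is the colimit of the modules $\ker(A \to M)$. A morphism $B \to \ker(A \to M)$ with $B \in \A$ becomes zero in $\coker(B \to A)$, which belongs to the diagram. Since $\A$ generates, $\ker(A \to M) \to M'$ vanishes. The proof for $S$ is the same.
\end{proof}

\begin{lemma}\label{flat}
For $A \in \A$ and $E \in \Q(X_Y)$, the formation of $q_*\HOM(p^*A,E)$ commutes with smooth base change on $Y$.
\end{lemma}

\begin{proof}
The module $H \coloneqq \HOM(p^*A,E)$ commutes with flat pullback, and it vanishes outside a closed subset which is quasi-compact over $Y$. Over a chart of $Y$ we may therefore replace $X_Y$ by a quasi-compact open neighborhood of this subset, without changing the sections of $H$ after any further smooth base change. Flat base change for quasi-compact quasi-separated morphisms shows that the sheaf-theoretic pushforward of $H$ is quasi-coherent. It thus equals $q_*H$, and the claim follows.
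\end{proof}

\section{Reduction to a chart}\label{sec:local}

In this section we assume (F). Infinite limits and arbitrary internal homs do not commute with flat pullback, so it is not evident that $\P(Y)$ is local on $Y$. We remove both from its definition.

\begin{defi}
Let $\P_0(Y)$ be the category of pairs $(\Phi,\tau)$, where $\Phi : \A^{\mathrm{op}} \to \Q(Y)$ preserves finite limits and $\tau_{V,A}$ is given, subject to the conditions of Definition~\ref{Pdef}, for $V \in \Q_{\fp}(S)$ and $A \in \A$. Let $\Theta_0 : \Q(X_Y) \to \P_0(Y)$ be $\Theta$ followed by restriction.
\end{defi}

\begin{lemma}\label{restrict}
If $\Theta_0$ is an equivalence, then so is $\Theta$.
\end{lemma}

\begin{proof}
It is enough to show that the restriction $\P(Y) \to \P_0(Y)$ is fully faithful. By Lemma~\ref{dense}, each $\Phi \in \P(Y)$ is the right Kan extension of its restriction to $\A^{\mathrm{op}}$. Hence natural transformations between restrictions extend uniquely. The extension commutes with $\tau$, because $\HOM(g^*V,\Phi(A))$ is the limit of the modules $\HOM(g^*V',\Phi(A'))$ for $V' \to V$ and $A' \to A$ with $V' \in \Q_{\fp}(S)$ and $A' \in \A$.
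\end{proof}

\begin{prop}\label{local}
Let $(U_i \to S)$ be a covering family of charts. If $\Theta_0$ is an equivalence for each $Y = U_i$, then it is an equivalence for every algebraic stack $Y$ over $S$.
\end{prop}

\begin{proof}
Suppose first that $Y = \Spec(\Lambda')$ and that $g$ factors through $U_i = \Spec(\Lambda)$. For a $\Lambda$-module $N$ and a $\Lambda'$-module $M$ we have $\Hom_{\Lambda'}(\Lambda' \otimes_\Lambda N,M) = \Hom_\Lambda(N,M)$. Hence $\P_0(Y)$ is the category of $\Lambda'$-modules in the $\Lambda$-linear category $\P_0(U_i)$. Likewise, $\Q(X_Y)$ is the category of $\Lambda'$-modules in $\Q(X_{U_i})$. These identifications are compatible with $\Theta_0$, which settles this case.

Next, $Y \mapsto \P_0(Y)$ is functorial for smooth morphisms and satisfies descent for smooth coverings. Indeed, modules and their morphisms descend, smooth pullback commutes with finite limits and with $\HOM(g^*V,-)$ for $V$ of finite presentation, and exactness can be tested on a covering. The categories $\Q(X_Y)$ satisfy descent as well, and $\Theta_0$ commutes with smooth pullback by Lemma~\ref{flat}. So the claim passes from affine schemes to all schemes, and then to all algebraic spaces, over $\coprod_i U_i$. An arbitrary $Y$ has a smooth covering $Y'$ by a scheme over $\coprod_i U_i$. The iterated fiber products of $Y'$ over $Y$ are algebraic spaces over $\coprod_i U_i$, and one more application of descent finishes the proof.
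\end{proof}

\section{The sheaf condition}\label{sec:sheaf}

We keep assuming (F), and we fix a chart $u : U = \Spec(\Lambda) \to S$ for which (G) holds. Since $S$ is quasi-separated, $u$ is quasi-compact and quasi-separated. A subscript $U$ denotes pullback, so that $A_U$ is a module on $X_U$ and $V_U$ is a $\Lambda$-module. Let $\G$ be the $\Lambda$-linear category with the same objects as $\A$ and with
\[\G(B,A) \coloneqq \Hom(B_U,A_U).\]
By (F) and (G), it is equivalent to a generating full subcategory of $\Q(X_U)$. We use the same letter for a morphism in $\A$ and its image in $\G$. Let $\Mod(\G)$ be the category of $\Lambda$-linear functors $\G^{\mathrm{op}} \to \Mod(\Lambda)$.

\begin{recol}
By the Gabriel--Popescu theorem for a generating full subcategory (see \cite{Low04}), the functor $\Q(X_U) \to \Mod(\G)$, $E \mapsto \Hom((-)_U,E)$ is fully faithful, and its essential image consists of the \emph{sheaves}. These are the $\Phi$ for which $\Phi(A) \to \Hom(J,\Phi)$ is bijective whenever $J \subseteq \G(-,A)$ is a subobject in $\Mod(\G)$ whose members are jointly epimorphic in $\Q(X_U)$.
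\end{recol}

A morphism in $\G$ will be called a \emph{cover} if it is an epimorphism in $\Q(X_U)$. If a module of finite type with quasi-compact support is a sum of submodules, then finitely many of them suffice. Hence, for every epimorphism $M \to A_U$ with $A \in \A$, some cover $B \to A$ factors through $M$. Applying this to a fiber product gives the following property.
\begin{enumerate}
\item[(L)] For every cover $\varphi : A' \to A$ and every $\chi : C \to A$ in $\G$ there is a cover $\varphi' : C' \to C$ such that $\chi\varphi'$ factors through $\varphi$.
\end{enumerate}
For $V \in \Q_{\fp}(S)$ and $v \in V_U$, tensoring with $v$ is a morphism $\iota_v : B \to V \otimes B$ in $\G$. We write $\ev_v$ for evaluation at $v$.

\begin{lemma}\label{extend}
For $(\Phi,\tau) \in \P_0(U)$, the functor $\Phi$ extends uniquely to an object of $\Mod(\G)$ with $\Phi(\iota_v) = \ev_v \circ \tau_{V,B}$. This defines a fully faithful functor $\P_0(U) \to \Mod(\G)$ which sends $\Theta_0(E)$ to $\Hom((-)_U,E)$.
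\end{lemma}

\begin{proof}
Put $[B,A] \coloneqq f_*\HOM(B,A)$. Morphisms $V \to [B,A]$ correspond to morphisms $\beta : V \otimes B \to A$, and $[B,A]_U = \G(B,A)$ by Lemma~\ref{flat}. Lemma~\ref{dense} therefore gives an isomorphism
\[{\varinjlim}_{(V,\beta)}\, V_U \xrightarrow{\ \sim\ } \G(B,A), \qquad v \mapsto \beta\iota_v,\]
where the colimit is filtered and $V \in \Q_{\fp}(S)$. We are forced to set
\[\Phi(\beta\iota_v) \coloneqq \ev_v \circ \tau_{V,B} \circ \Phi(\beta).\]
This is linear in $v$, and it is compatible with the transition maps because $\tau$ is natural in $V$. So it is well-defined and linear on $\G(B,A)$. Taking $V = \O_S$ and $v=1$ shows that it extends $\Phi$. For $\beta' : V' \otimes C \to B$ we have $(\beta\iota_v)(\beta'\iota_{v'}) = \beta(V \otimes \beta')\iota_{v \otimes v'}$. By \eqref{assoc} and naturality, the image of this composite is
\[\ev_{v'}\, \tau_{V',C}\, \ev_v\, \tau_{V,V' \otimes C}\, \Phi(V \otimes \beta')\, \Phi(\beta) = \ev_{v'}\, \tau_{V',C}\, \Phi(\beta')\, \ev_v\, \tau_{V,B}\, \Phi(\beta),\]
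which is $\Phi(\beta'\iota_{v'})\Phi(\beta\iota_v)$. Thus $\Phi$ is a functor on $\G^{\mathrm{op}}$. A natural transformation on $\A^{\mathrm{op}}$ commutes with $\tau$ if and only if it commutes with all $\iota_v$, that is, if and only if it is natural on $\G^{\mathrm{op}}$. The last assertion follows from the definition of $\Theta_0$.
\end{proof}

It remains to prove that these functors are sheaves. We only know that they are left exact on sequences defined over $X$, whereas the sheaf condition involves all covers over $U$. The next lemma relates the two.

\begin{lemma}\label{refine}
For every cover $\varphi : A' \to A$ there are $V \in \Q_{\fp}(S)$, $B \in \A$ and a morphism $\beta : V \otimes B \to A$ in $\A$ such that $\beta$ is a cover and $\beta\iota_v$ factors through $\varphi$ for every $v \in V_U$.
\end{lemma}

\begin{proof}
Since $U \times_S U$ is quasi-compact, there is a smooth surjection $U' \to U \times_S U$ with $U'$ affine. Let $r_1,r_2 : U' \to U$ be the projections, and use the same names for the affine morphisms $X_{U'} \to X_U$. We identify $r_1^*A_U$ and $r_2^*A_U$ with $A_{U'}$, and similarly for other modules on $X$.

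The morphism $r_2^*\varphi : A'_{U'} \to A_{U'}$ is an epimorphism, and $r_{1*}$ is exact. Hence the projection
\[A_U \times_{r_{1*}A_{U'}} r_{1*}A'_{U'} \to A_U\]
is an epimorphism. Choose a cover $\psi : B \to A$ which factors through it. By adjunction, $r_1^*\psi$ factors through $r_2^*\varphi$.

Let $Q$ be the cokernel of $\varphi \circ - : \G(B,A') \to \G(B,A)$. The quotient map $[B,A]_U \to Q$ corresponds to a morphism $[B,A] \to u_*Q$. Let $H$ be its kernel. Then $H_U$ maps to zero in $Q$, so every element of $H_U \subseteq \G(B,A)$ factors through $\varphi$.

We claim that $\psi \in H_U$. Flat base change gives
\[(u_*Q)_U = \Gamma(U \times_S U,\mathrm{pr}_2^*Q) \subseteq r_2^*Q.\]
By Lemma~\ref{flat}, the module $r_2^*Q$ is the cokernel of
\[r_2^*\varphi \circ - : \Hom(B_{U'},A'_{U'}) \to \Hom(B_{U'},A_{U'}).\]
The image of $\psi$ under $[B,A]_U \to (u_*Q)_U$ is the class of $r_1^*\psi$, which is zero. This proves the claim.

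By Lemma~\ref{dense} there is a morphism $V \to H$ with $V \in \Q_{\fp}(S)$ such that some $v_0 \in V_U$ maps to $\psi$. Let $\beta$ correspond to $V \to [B,A]$. Every $\beta\iota_v$ lies in $H_U$, and $\beta$ is a cover because $\beta\iota_{v_0} = \psi$.
\end{proof}

\begin{prop}\label{chart}
The functor $\Theta_0 : \Q(X_U) \to \P_0(U)$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{extend} and the Gabriel--Popescu theorem, it suffices to show that every $\Phi \in \P_0(U)$ is a sheaf on $\G$.

First, $\Phi(\varphi)$ is injective for every cover $\varphi$. To see this, take $\beta$ as in Lemma~\ref{refine} and suppose that $\Phi(\varphi)x = 0$. Then $\Phi(\iota_v)\Phi(\beta)x = 0$ for all $v$, so $\Phi(\beta)x = 0$ because $\tau_{V,B}$ is injective. Now $\ker(\beta)_U$ is of finite type with quasi-compact support, and $\A$ generates $\Q(X)$. So there is a morphism $\gamma : C \to V \otimes B$ in $\A$ with $\beta\gamma = 0$ such that $\coker(\gamma) \to A$ is an isomorphism in $\G$. Since $\Phi$ is left exact on $\A^{\mathrm{op}}$ and is a functor on $\G^{\mathrm{op}}$, the sequence
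\begin{equation}\label{lex}
0 \to \Phi(A) \xrightarrow{\Phi(\beta)} \Phi(V \otimes B) \xrightarrow{\Phi(\gamma)} \Phi(C)
\end{equation}
is exact. In particular $x = 0$.

Now let $J \subseteq \G(-,A)$ be jointly epimorphic. It contains a cover $\varphi$, so $\Phi(A) \to \Hom(J,\Phi)$ is injective. For surjectivity, let $\sigma : J \to \Phi$ be a morphism, and choose $\beta,\gamma$ for $\varphi$ as above. The map $V_U \to \Phi(B)$, $v \mapsto \sigma(\beta\iota_v)$ is linear. Since $\tau_{V,B}$ is surjective, there is some $y \in \Phi(V \otimes B)$ with $\Phi(\iota_v)y = \sigma(\beta\iota_v)$ for all $v$. Generators $v_1,\dotsc,v_n$ of $V_U$ define a cover $\iota : B^{\oplus n} \to V \otimes B$ with $\beta\iota \in J$ and $\Phi(\iota)y = \sigma(\beta\iota)$.

By (L) we have $\gamma\varphi' = \iota\delta$ for some cover $\varphi'$ and some $\delta$. Then
\[\Phi(\varphi')\Phi(\gamma)y = \sigma(\beta\iota\delta) = \sigma(\beta\gamma\varphi') = 0.\]
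Thus $\Phi(\gamma)y = 0$, and \eqref{lex} gives $x \in \Phi(A)$ with $y = \Phi(\beta)x$. Finally, let $\chi$ be any member of $J$. By (L) we have $\chi\varphi'' = \beta\iota\delta'$ for some cover $\varphi''$ and some $\delta'$. Then
\[\Phi(\varphi'')\Phi(\chi)x = \Phi(\delta')\Phi(\iota)y = \sigma(\beta\iota\delta') = \Phi(\varphi'')\sigma(\chi).\]
Hence $\Phi(\chi)x = \sigma(\chi)$, so $x$ is a preimage of $\sigma$.
\end{proof}

\section{Fiber products of algebraic stacks}\label{sec:fiber}

\begin{thm}\label{general}
Let $f : X \to S$ be a morphism of quasi-separated algebraic stacks satisfying \textup{(F)}. If \textup{(G)} holds for a covering family of charts, then $f$ has tensorial base change.
\end{thm}

\begin{proof}
By Propositions~\ref{chart} and~\ref{local}, $\Theta_0$ is an equivalence for every $Y$. Now apply Lemma~\ref{restrict} and Proposition~\ref{theta}.
\end{proof}

For the necessity of (C) we need a topological observation.

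\begin{lemma}\label{chain}
A locally noetherian topological space $Z$ which is not quasi-compact contains non-empty closed subsets $Z_0 \supseteq Z_1 \supseteq \cdots$ with empty intersection.
\end{lemma}

\begin{proof}
Suppose that some closed subset has distinct irreducible components $C_0,C_1,\dotsc$. They form a locally finite family, so $Z_n \coloneqq \bigcup_{i \geq n} C_i$ works. Otherwise every closed subset has a dense quasi-compact open subset. Put $Z_0 \coloneqq Z$ and obtain $Z_{n+1}$ by removing such a subset from $Z_n$. By induction no $Z_n$ is quasi-compact, so none is empty. On a noetherian open subset the sequence becomes stationary. Since $Z_{n+1}$ is nowhere dense in $Z_n$, it becomes empty there.
\end{proof}

\begin{prop}\label{necessary}
Assume that $X$ is locally noetherian and that \textup{(C)} fails. Then there are a scheme $Y$ smooth over $S$ and a module $E \neq 0$ on $X_Y$ such that $\Hom(A \boxtimes B,E) = 0$ for all $A$ and $B$.
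\end{prop}

\begin{proof}
Choose an irreducible component $C$ of $X$ and a chart $U \to S$ such that $C_U$ is not quasi-compact. The map $C_U \to C$ is open and quasi-compact. So $C_U$ has a dense noetherian open subset, and hence finitely many irreducible components. One of them is not quasi-compact. Call it $Z$ and give it the reduced structure. Choose $Z_n \subseteq Z$ as in Lemma~\ref{chain}, with vanishing ideals $I_n \subseteq \O_Z$. A quasi-compact open substack of $Z$ meets only finitely many $Z_n$.

Let $\mathbb{L}$ be obtained by gluing copies $\IA^1_\lambda$ of $\Spec(\IZ[t])$, one for each function $\lambda : \IN \to \IN$, along $\Spec(\IZ[t^{\pm 1}])$. Put $Y \coloneqq U \times_\IZ \mathbb{L}$. Consider the ideals
\[E_\lambda \coloneqq \bigoplus_{m \geq 0} \Bigl(\,\bigcap_{n \geq m} I_n^{\lambda(n)}\Bigr) t^m \subseteq \O_Z[t].\]
The intersections are locally finite, so $E_\lambda$ is quasi-coherent, and locally it contains a power of $t$. Hence the $E_\lambda$ glue to a non-zero ideal $E$ on $Z \times \mathbb{L}$, which we regard as a module on $X_Y = X_U \times \mathbb{L}$.

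Let $A \boxtimes B \to E$ be a morphism. A section $b$ of $B$ over $\{t \neq 0\}$ induces a morphism $A_U \to \O_Z[t^{\pm 1}]$. Let $\mathfrak{a} \subseteq \O_Z$ be the image of its component of degree $0$. For every $\lambda$ there is an $m \geq 0$ such that $t^m b$ extends to $U \times \IA^1_\lambda$, and then $\mathfrak{a} \subseteq I_m^{\lambda(m)}$.

Suppose that $\mathfrak{a} \neq 0$. Since $Z$ is reduced and irreducible, $\mathfrak{a}$ is the unit ideal on a dense open substack, so all its stalks on charts of $Z$ are non-zero. Krull's intersection theorem, applied at a point over $Z_n$, gives a number $\lambda(n)$ with $\mathfrak{a} \not\subseteq I_n^{\lambda(n)}$. This function $\lambda$ contradicts the previous paragraph. Thus $\mathfrak{a} = 0$. Applying this to all $t^k b$ with $k \in \IZ$, we see that $A \boxtimes B \to E$ vanishes on $\{t \neq 0\}$. Since $E$ has no $t$-torsion, the morphism is zero.
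\end{proof}

\begin{recol}
If $h$ is a quasi-affine morphism of algebraic stacks, then $h^*h_*M \to M$ is an epimorphism for every module $M$. Conversely, a quasi-compact quasi-separated algebraic space on which every module is globally generated is a quasi-affine scheme. See \cite[Section 1 and Theorem A with $n=0$]{Gro17}.
\end{recol}

\begin{lemma}\label{graph}
If the graph of $f$ is quasi-affine, then \textup{(G)} holds. The converse is true if $X$ has quasi-affine diagonal.
\end{lemma}

\begin{proof}
For a chart $U \to S$, the morphism $X_U \to X \times U$ is a base change of the graph, and $X \times U \to X$ is affine. So if the graph is quasi-affine, then $X_U \to X$ is quasi-affine, and (G) follows.

Conversely, assume (G) and that $X$ has quasi-affine diagonal. Every chart $T \to X$ is then quasi-affine, and so is $T_U \to X_U$. Thus every module on $T_U$ is a quotient of a pullback from $X_U$, hence from $X$, hence from the affine scheme $T$. It is therefore globally generated. So the quasi-compact quasi-separated algebraic space $T_U$ is a quasi-affine scheme, and $T_U \to T \times U$ is quasi-affine. These morphisms are the base changes of the graph along a smooth covering of $X \times S$.
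\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-A}]
Proposition~\ref{theta} shows that (1) implies (2). Assume (2). If $Y$ is a chart, then every $B \in \Q(Y)$ is a quotient of a free module, which gives (G). Condition (C) is automatic if $f$ is quasi-compact, and otherwise it follows from Proposition~\ref{necessary}. Finally, (C) together with (G) for a covering family of charts implies (1), by Lemma~\ref{Fholds} and Theorem~\ref{general}. The statement about the graph is Lemma~\ref{graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-B}]
The graph of $f$ is a base change of the diagonal of $S$. So (1) implies (2) by Lemma~\ref{graph} and Theorem~\ref{intro-A}. Clearly (2) implies (3). Assume (3), and let $X,Y$ be charts. By Proposition~\ref{theta} every module on the algebraic space $X \times_S Y$ is globally generated, so it is a quasi-affine scheme. Since the $X \times Y$ cover $S \times S$, we obtain (1).
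\end{proof}

\begin{ex}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item A quasi-compact morphism with a relatively ample line bundle satisfies (G). It thus has tensorial base change over every exhaustible stack, whatever its diagonal. On the other hand, for an elliptic curve $C$ the smooth proper morphism $\Spec(k) \to BC$ violates (G).
\item The stack $\mathrm{Bun}_n$ of vector bundles of rank $n \geq 2$ on a smooth projective connected curve over $k$ is locally noetherian with affine diagonal, and its irreducible components are not quasi-compact. So every quasi-compact quasi-separated morphism to $\mathrm{Bun}_n$ has tensorial base change, while $\mathrm{Bun}_n \to \Spec(k)$ does not.
\item An infinite chain of projective lines has tensorial base change over $k$, although it is connected and not quasi-compact.
\end{enumerate}
\end{ex}

\section{Two counterexamples}\label{sec:counter}

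The first example uses a quotient of $\IG_a^2$ by a closed \'etale subgroup in characteristic $2$. Groups of this kind go back to Raynaud \cite[Chapter X]{Ray70}. We prove the properties which we need.

\begin{proof}[Proof of Theorem~\ref{intro-C}(1)]
Let $R \coloneqq \IF_2[s,t]$, $T \coloneqq \Spec(R)$ and $T^\circ \coloneqq D(st)$. Let $z,w$ be the coordinates on $\IG_{a,T}^2$, and consider the section
\[\nu \coloneqq (t/s^2,\ s/t^2) : T^\circ \to \IG_{a,T}^2.\]
It is a closed immersion, because $zw$ pulls back to $1/st$, and it is disjoint from the zero section. Together they form a closed \'etale subgroup $N \cong T \sqcup T^\circ$. The quotient $G \coloneqq \IG_{a,T}^2/N$ is a smooth separated group algebraic space of finite presentation over $T$ with affine fibers. Its fiber over the origin $s=t=0$ is $\IG_a^2$. Let $\gamma$ be the point $(1,0)$ of this fiber.

We claim that every global function on $G$ has the same value at $\gamma$ as at the neutral element of that fiber. Such a function is a polynomial $F \in R[z,w]$ which is invariant under translation by $\nu$. In characteristic $2$ this gives
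\[F(t/s^2,0) = F(0,s/t^2) \in R[1/s] \cap R[1/t] = R.\]
Call this element $r$. By Gauss's lemma, $F(z,0) - r$ is divisible by $s^2z - t$ in $R[z]$. So $F(z,0)$ is constant modulo $(s,t)$, which proves the claim.

The homomorphism
\[\IG_{a,T}^2 \to \IG_{a,T}^2, \qquad (z,w) \mapsto (s^2z^2 + tz,\ s^3z + t^3w)\]
has a kernel $\widetilde K$ which contains $N$ and agrees with $N$ over $T^\circ$. It induces $\rho : G \to \IG_{a,T}^2$ with kernel $K = \widetilde K/N$. The subscheme $\nu(T^\circ)$ is open and closed in the affine scheme $\widetilde K$. Its complement maps to $K$ by a surjective \'etale monomorphism, that is, by an isomorphism. Hence $K$ is affine.

Let $G$ act on $\IA^2_T$ by translation through $\rho$, and put $S \coloneqq [\IA^2_T/G]$. This stack is smooth and of finite presentation over $\IF_2$, with separated diagonal and affine stabilizers. Let $f = g : T \to S$ be induced by the zero section. Then $T \times_S T = K$.

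Let $E$ be the structure sheaf of the neutral section of $K$, and let $E'$ be that of the point $\gamma \in K$. Their supports are disjoint, so $\Hom(E,E') = 0$. We have $\Theta(E)(A) = \Hom_R(A,R)$ with the standard isomorphisms $\tau$. We also have $\Theta(E')(A) = \Hom_R(A,\IF_2)$, where $\tau_{V,A}$ is twisted by the action of $\gamma$ on $f^*V \otimes_R \IF_2$. Thus reduction modulo $(s,t)$ defines a non-zero morphism $\Theta(E) \to \Theta(E')$, provided that for every $V \in \Q(S)$ the reduction of every $R$-linear map $\ell : f^*V \to R$ is invariant under $\gamma$.

To check this, view $V$ as a $G$-equivariant module on $\IA^2_T$. Its global sections form a representation $\widetilde V$ of $G$ over $R$, and restriction to the zero section is a $K$-equivariant surjection $\pi : \widetilde V \to f^*V$. For $\xi \in \widetilde V$ the matrix coefficient $h \mapsto \ell(\pi(h\xi))$ is a global function on $G$. By the claim above its values at $\gamma$ and at the neutral element agree, which is the required invariance. Hence $\Theta$ is not full, and Proposition~\ref{theta} applies.
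\end{proof}

In the second example both (C) and (G) hold, and the only hypothesis of Theorem~\ref{intro-A} which fails is the exhaustibility of $S$.

\begin{proof}[Proof of Theorem~\ref{intro-C}(2)]
Let $k$ be a field. Let $I \coloneqq \IN$ and $J \coloneqq \IN^{\IN}$ be discrete sets, with one-point compactifications $\bar I$ and $\bar J$. Consider the spectrum of the ring of locally constant functions $\bar I \times \bar J \to k[t,h]$. Let $\bar S$ be the closed subscheme obtained by imposing the equation $h = t^{j(i)}$ over each of the isolated points $(i,j) \in I \times J$. It has the affine open subschemes $U \coloneqq D(t)$, the part $S_i$ over $\{i\} \times \bar J$ for $i \in I$, and the part $S^j$ over $\bar I \times \{j\}$ for $j \in J$. We have $S_i \cap S^j = \Spec(k[t])$. Define open subschemes of $\bar S$ by
\[X_1 \coloneqq U \cup \bigcup_j S^j, \qquad X_2 \coloneqq U \cup \bigcup_i S_i, \qquad O \coloneqq D(th) \cup \bigcup_{i,j} (S_i \cap S^j).\]
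Then $X_1 \cap X_2 = U \cup O$ and $U \cap O = D(th)$. Let $S \coloneqq X_1 \cup X_2 \subseteq \bar S$, which is separated. Let $X$ be obtained by gluing $X_1$ and $X_2$ only along $O$, and let $U_a \subseteq X_a$ be the two copies of $U$.

The morphism $X \to S$ is a local isomorphism. The preimage of $U$ is $U_1 \cup U_2$, glued along $D(th)$. The preimage of $S_i$ is the union of $S_i \subseteq X_2$ and $U \cap S_i \subseteq X_1$, glued along $D(th) \cap S_i$, and similarly for $S^j$. All these pieces are affine. So $X \to S$ is quasi-compact and quasi-separated, and hence \'etale of finite presentation.

In $W \coloneqq X \times_S X$ consider the open subscheme $U_{12} \coloneqq U_1 \times_S U_2 \cong U$. Its subset $V(h)$ is closed in $W$, since it equals $p^{-1}(X \setminus X_2) \cap q^{-1}(X \setminus X_1)$. Let $W'$ be the complement of this subset in $W$. Let $E$ be the line bundle on $W$ with bases $e$ on $U_{12}$ and $e'$ on $W'$, related by $e = h^{-1}e'$ on the intersection.

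Let $\varphi : A \boxtimes B \to E$ be a morphism. For $a \in A(U_1)$ and $b \in B(U_2)$ write $\varphi(a \otimes b) = re$ with $r \in \O(U)$. There are finite subsets $I_0 \subseteq I$ and $J_0 \subseteq J$ such that $r$ is given by a single element $r_\infty \in k[t^{\pm 1},h]$ over $(\bar I \setminus I_0) \times (\bar J \setminus J_0)$. We claim that $r_\infty(t,0) = 0$.

Otherwise, let $d$ be the $t$-adic order of $r_\infty(t,0)$. Then $r_\infty(t,t^c)$ also has order $d$ for all large $c$. For every $j \in J$ there is an $n_j \geq 0$ such that $t^{n_j}a$ extends from $U \cap S^j$ to $S^j \subseteq X_1$. For every $i \in I$ there is an $m_i \geq 0$ such that $t^{m_i}b$ extends from $U \cap S_i$ to $S_i \subseteq X_2$. Evaluate $\varphi$ on these extensions over $S_i \cap S^j$, embedded diagonally in $W'$. This gives
\[t^{m_i + n_j - j(i)}\, r_\infty(t,t^{j(i)}) \in k[t] \qquad \text{for } i \notin I_0,\ j \notin J_0.\]
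Choose $j \notin J_0$ with $j(i) \geq m_i + i$ for all $i$. We obtain $i \leq n_j + d$ for all large $i$, which is absurd. This proves the claim.

Thus every morphism $A \boxtimes B \to E$ vanishes on the fibers at the points of $U_{12}$ over $(\infty,\infty)$ where $h = 0$. So the modules $A \boxtimes B$ do not generate, and \eqref{square} is not a pushout by Proposition~\ref{theta}.
\end{proof}

\end{document}
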